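\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Z{\mathbb Z}\newcommand\Q{\mathbb Q}\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}\newcommand\PP{\mathbb P}
\newcommand\Qb{{\overline\Q}}\newcommand\Fb{{\overline F}}\newcommand\kb{{\bar k}}
\newcommand\cA{\mathcal A}\newcommand\cB{\mathcal B}\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}\newcommand\cX{\mathcal X}
\newcommand\gp{\mathfrak p}\newcommand\gk{\mathfrak k}
\newcommand\M{\operatorname{M}}\newcommand\End{\operatorname{End}}
\newcommand\GL{\operatorname{GL}}\newcommand\Gal{\operatorname{Gal}}
\newcommand\Pic{\operatorname{Pic}}\newcommand\Lie{\operatorname{Lie}}
\newcommand\acc[2]{{}^{#1}{#2}}

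\title{Ribet--Pyle varieties over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G10, 14K15, 12G05}
\keywords{Abelian varieties of $\GL_2$-type, $k$-varieties, building blocks.}

\begin{document}
\begin{abstract}
We determine the fields $k$ over which every simple abelian $k$-variety is the absolutely simple factor of a variety $A/k$ such that $\End^0_k(A)$ contains a maximal subfield of $\End^0_\kb(A)$. They are exactly the fields with $H^2(G_k,\Q/\Z)=0$, because every class in this group occurs as an obstruction. Among finitely generated fields, only the finite and the global ones have this property. Varieties of $\GL_2$-type behave differently. Their correspondence with building blocks holds over every field of positive characteristic and over every field containing $\Qb$, and it fails over $\Q(x)$.
\end{abstract}

\maketitle

\section{Introduction}

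Let $k$ be a field, with separable closure $\kb$ and absolute Galois group $G_k$. An abelian variety $A/k$ is a \emph{Ribet--Pyle variety} if $\End_k^0(A)$ is a maximal subfield of $\End^0_\kb(A)$. Over number fields the absolutely simple factors of these varieties have a clean description. The purpose of this paper is to find the fields over which that description remains true.

The subject begins with Ribet \cite{Ri1}, who identified the non-CM elliptic factors of the varieties of $\GL_2$-type over $\Q$ with the non-CM $\Q$-curves. Pyle \cite{Py} treated factors of any dimension, and asked what happens over other base fields. Guitart answered her question for number fields by means of the following result \cite[Theorem 1.2]{Gu}. In it, an \emph{abelian $k$-variety} is an abelian variety over $\kb$ which is isogenous to its $G_k$-conjugates compatibly with its endomorphisms.

\begin{theorem}[Guitart]\label{thm:guitart}
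Over a number field $k$, the absolutely simple factors of the Ribet--Pyle varieties are precisely the simple abelian $k$-varieties.
\end{theorem}

Wu \cite{Wu} and Fit\'e, Florit and Guitart \cite{FFG} have developed this correspondence further, always over number fields. Its proof rests on Tate's theorem that $H^2(G_k,\Q/\Z)=0$, the action being trivial, and so it extends to global and non-archimedean local fields (cf.\ \cite[Remark 2.14]{Gu}).

Over a general field one adjustment is needed. If $k=\C$, a variety with noncommutative endomorphism algebra is never the simple factor of a Ribet--Pyle variety, for the trivial reason that all endomorphisms are defined over $k$. We therefore call $A/k$ a \emph{weak Ribet--Pyle variety} if $\End_k^0(A)$ contains a maximal subfield of $\End_\kb^0(A)$. This is the condition used in \cite{FFG}. The absolutely simple factor of such a variety is always a $k$-variety, and our main result says exactly when the converse holds.

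\begin{theorem}\label{thm:main}
For any field $k$ the following are equivalent.
\begin{enumerate}
\item[(a)] Every simple abelian $k$-variety is the absolutely simple factor of a weak Ribet--Pyle variety over $k$.
\item[(b)] $H^2(G_k,\Q/\Z)=0$.
\end{enumerate}
If $k$ has cyclic extensions of every degree, they are also equivalent to:
\begin{enumerate}
\item[(c)] Every simple abelian $k$-variety is the absolutely simple factor of a Ribet--Pyle variety over $k$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:fg}
Let $k$ be a finitely generated field. The conclusion of Theorem \ref{thm:guitart} holds over $k$ if and only if $k$ is finite or global. In the remaining cases, if the characteristic is not $2$, it fails already for an abelian surface with endomorphism ring $\Z$.
\end{corollary}

In Section \ref{sec:RP} we adapt the arguments of Ribet and Guitart to show that a simple $k$-variety $B$ comes from a weak Ribet--Pyle variety if and only if a class $o(B)\in H^2(G_k,\Q/\Z)$ vanishes. The main step, in Section \ref{sec:real}, is to prove that over any given field \emph{every} class is of the form $o(B)$. Shimura \cite{Sh} and Mestre \cite{Me} found obstructions of order $2$ to descent up to isomorphism, and Bragg and Lieblich \cite{BL} realized all finite \'etale gerbes as such obstructions for curves and for polarized abelian varieties. Like the latter authors we start from a twisted Godeaux--Serre variety. We need in addition to control the whole endomorphism algebra, since otherwise the obstruction could disappear after passing to an isogeny factor.

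Section \ref{sec:GL2} returns to Pyle's question. We say that $A/k$ is of \emph{$\GL_m$-type} if $\End_k^0(A)$ contains a field of degree $2\dim A/m$. A \emph{building $k$-block} is a simple $k$-variety $B$ whose endomorphism algebra has maximal subfields of degree $\dim B$. For these varieties Tate's theorem turns out to be unnecessary over large classes of fields.

\begin{theorem}\label{thm:GL2}
\begin{enumerate}
\item Let $k$ be any field of positive characteristic, or any field containing $\Qb$. A simple abelian variety over $\kb$ without CM is an isogeny factor of a variety of $\GL_2$-type over $k$ if and only if it is a building $k$-block.
\item Let $k$ be finitely generated and transcendental over $\Q$. There are a finite extension $k'/k$ and a non-CM elliptic $k'$-curve which is not an isogeny factor of any variety of $\GL_2$-type over $k'$. For $k=\Q(x)$ one can take $k'=k$.
\end{enumerate}
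\end{theorem}

We also settle the corresponding question for $\GL_m$-type with $m>1$. The correspondence holds over all fields containing $\Qb$ exactly when $m$ is prime, and over all fields of characteristic $p$ exactly when $m$ is prime or a power of $p$ (Corollary \ref{cor:GLm}).

Two questions are left open. For fields lacking cyclic extensions of some degree, we decide (c) for each individual variety (Theorem \ref{thm:criterion}), but we have no criterion in terms of $G_k$ alone. We also do not know whether one can always take $k'=k$ in Theorem \ref{thm:GL2}.

\section{Ribet--Pyle varieties and the obstruction class}\label{sec:RP}

In this section $k$ is arbitrary. We work with abelian varieties up to isogeny, and an isogeny means an isomorphism in that category. Recall that the endomorphism algebra of a variety over $\kb$ does not change under extension of $\kb$.

A \emph{maximal subfield} of a semisimple algebra is a subfield which is its own centralizer. Let $\cB$ be a central division algebra over $F$ of Schur index $t$. The maximal subfields of $\M_n(\cB)$ have degree $nt$ over $F$, and a finite extension of $F$ is one of them, for some $n$, if and only if it splits $\cB$.

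\begin{definition}
An abelian variety $B/\kb$ is an \emph{abelian $k$-variety} if for every $\sigma\in G_k$ there is an isogeny $\mu_\sigma\colon\acc\sigma B\to B$ with $\mu_\sigma\,\acc\sigma\varphi=\varphi\,\mu_\sigma$ for all $\varphi\in\End^0_\kb(B)$.
\end{definition}

The definition of a Ribet--Pyle variety in \cite{Gu} also requires $A_\kb$ to be a $k$-variety. This is automatic, by the following form of \cite[Proposition 2.4]{Gu}.

\begin{proposition}\label{prop:easy}
If $A/k$ is a weak Ribet--Pyle variety, then $A_\kb\sim B^n$ for a simple abelian $k$-variety $B$.
\end{proposition}
\begin{proof}
The center $F$ of $\End^0_\kb(A)$ lies in every maximal subfield. Hence $F$ is a field and $G_k$ fixes it. The first fact gives $A_\kb\sim B^n$ with $B$ simple. The second shows that the resulting isogeny $\acc\sigma B^n\to B^n$ commutes with $F$. A nonzero entry of its matrix is an isogeny $\nu\colon\acc\sigma B\to B$ commuting with $F$. By the Skolem--Noether theorem the automorphism $\varphi\mapsto\nu\,\acc\sigma\varphi\,\nu^{-1}$ of $\End^0_\kb(B)$ is conjugation by some $a$, and we take $\mu_\sigma=a^{-1}\nu$.
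\end{proof}

\subsection*{The obstruction class}
Let $B$ be a simple $k$-variety. We write $\cB=\End^0_\kb(B)$, and denote by $F$ its center and by $t$ its Schur index. Choose the $\mu_\sigma$ to be locally constant in $\sigma$, with $\mu_1=1$. Following Ribet, put
\[
c_B(\sigma,\tau)=\mu_\sigma\,\acc\sigma\mu_\tau\,\mu_{\sigma\tau}^{-1}\in F^*.
\]
This is a $2$-cocycle for the trivial action, and its class $[c_B]\in H^2(G_k,F^*)$ is independent of the choices.

\begin{definition}
The \emph{obstruction class} $o(B)$ is the image of $[c_B]$ in $H^2(G_k,\Fb^*)$.
\end{definition}

A divisible discrete $G_k$-module has the same $H^2$ as its torsion submodule, because the quotient is a $\Q$-vector space. So, once the roots of unity of $\Fb$ are identified with $\Q/\Z$, we have $H^2(G_k,\Fb^*)=H^2(G_k,\Q/\Z)$.

The class $o(B)$ vanishes exactly when $c_B$ has a \emph{splitting map}, that is, a locally constant $\beta\colon G_k\to\Fb^*$ with $c_B(\sigma,\tau)=\beta(\sigma)\beta(\tau)\beta(\sigma\tau)^{-1}$. We write $E_\beta$ for the field generated over $F$ by the values of $\beta$.

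\begin{theorem}\label{thm:criterion}
Let $B$ be a simple abelian $k$-variety.
\begin{enumerate}
\item $B$ is the absolutely simple factor of a weak Ribet--Pyle variety over $k$ if and only if $o(B)=0$.
\item $B$ is the absolutely simple factor of a Ribet--Pyle variety over $k$ if and only if $c_B$ has a splitting map $\beta$ such that $E_\beta$ splits $\cB$. If $k$ has cyclic extensions of every degree, this is equivalent to $o(B)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\hat\mu_\sigma\colon\acc\sigma B^n\to B^n$ be the diagonal isogeny. Given $A/k$ and an isogeny $\kappa\colon B^n\to A_\kb$, define a locally constant map $\beta\colon G_k\to\GL_n(\cB)$ by
\[
\kappa^{-1}\,\acc\sigma\kappa=\beta(\sigma)^{-1}\hat\mu_\sigma .
\]
The isogenies $\nu_\sigma=\kappa^{-1}\,\acc\sigma\kappa$ satisfy $\nu_\sigma\,\acc\sigma\nu_\tau=\nu_{\sigma\tau}$, and this relation is equivalent to
\begin{equation}\label{eq:beta}
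\beta(\tau)\beta(\sigma)=c_B(\sigma,\tau)\beta(\sigma\tau).
\end{equation}
Ribet's descent theorem \cite[\S8]{Ri1}, which holds over any field, says that every locally constant system of isogenies with $\nu_\sigma\,\acc\sigma\nu_\tau=\nu_{\sigma\tau}$ comes from a pair $(A,\kappa)$. So every locally constant solution of \eqref{eq:beta} arises in this way. If we identify $\End_\kb^0(A)$ with $\M_n(\cB)$ through $\kappa$, then $\sigma$ acts by $\psi\mapsto\beta(\sigma)^{-1}\psi\beta(\sigma)$. Therefore $\End^0_k(A)$ is the centralizer of the values of $\beta$.

Suppose that $\End_k^0(A)$ contains a maximal subfield $E$. The values of $\beta$ centralize $E$, so they lie in $E$. By \eqref{eq:beta}, $\beta$ is a splitting map and $o(B)=0$. If moreover $\End_k^0(A)=E$, the double centralizer theorem gives $E_\beta=E$, and this field splits $\cB$.

Conversely, let $\beta$ be a splitting map. Choose a finite extension $E$ of $E_\beta$ splitting $\cB$, and embed it as a maximal subfield of some $\M_n(\cB)$. Then $\beta$ solves \eqref{eq:beta}, and the corresponding variety has $E\subseteq\End_k^0(A)$. Equality holds if $E=E_\beta$.

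It remains to prove the last assertion. Modulo $F^*$, a splitting map $\beta$ is a homomorphism with finite image, so $\beta^e$ takes values in $F^*$ for some $e\geq1$. Some cyclotomic extension $F(\zeta_N)$ splits $\cB$ \cite[Corollary 2.9]{Gu}. Let $\chi\colon G_k\to\Fb^*$ be a character of order $eN$. Then $\beta\chi$ is a splitting map, and $E_{\beta\chi}$ contains the values of $\chi^e=(\beta\chi)^e/\beta^e$. So it contains $\zeta_N$.
\end{proof}

To bound $o(B)$ from below we shall use commuting pairs, a device familiar from the work of Bogomolov \cite{Bo}.

\begin{lemma}\label{lem:comm}
If $\sigma,\tau\in G_k$ commute, the order of $c_B(\sigma,\tau)/c_B(\tau,\sigma)$ in $F^*$ divides the order of $o(B)$.
\end{lemma}
\begin{proof}
The map $c\mapsto c(\sigma,\tau)/c(\tau,\sigma)$ is a homomorphism on cocycles with values in $\Fb^*$, and it is trivial on coboundaries.
\end{proof}

\section{Abelian $k$-varieties with prescribed obstruction}\label{sec:real}

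Let $n\geq 2$, and let $C$ be the group of $n$-th roots of unity in $\Q(\zeta_n)$, with trivial action of $G_k$. The following statement gives the remaining implication of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:real}
Let $k$ be a field which is not algebraic over a finite field, and let $\gamma\in H^2(G_k,C)$. There is a simple abelian $k$-variety $B$ with $\End^0_\kb(B)\simeq\Q(\zeta_n)$ such that $[c_B]$ is the image of $\gamma$.
\end{theorem}

The class $\gamma$ is inflated from a finite quotient $\Gamma=\Gal(L/k)$. The extension $L/k$ comes by base change from a $\Gamma$-extension of an infinite finitely generated subfield of $k$, and a solution over that subfield gives one over $k$. So for the proof we may assume that $k$ is infinite and finitely generated. We first need some preparation.

\subsection*{Specialization of endomorphisms}
We use the Tate conjecture for endomorphisms, due to Tate, Zarhin, Mori and Faltings (see \cite{Fa,Za}). It states that for an abelian variety $A$ over a finitely generated field $K$, and a prime $\ell$ different from the characteristic, $\End^0_K(A)\otimes\Q_\ell$ is the commutant of $G_K$ in $\End(V_\ell A)$. The next argument is due to Serre and Noot \cite{No}.

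\begin{lemma}\label{lem:spec}
Let $k$ be infinite and finitely generated, $L/k$ a finite Galois extension, $U$ a dense open subset of a projective space over $k$, and $\cA$ an abelian scheme over $U_L$. There is a point $h\in U(k)$ such that specialization identifies the endomorphism algebra of the geometric generic fibre of $\cA$ with $\End^0_\kb(\cA_h)$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the image of $\pi_1(U_L)$ acting on the $\ell$-adic Tate module. It is a compact $\ell$-adic Lie group, so its Frattini subgroup $\Phi$ is open \cite[\S10.6]{Se3}. The field $k$ is Hilbertian \cite[Theorem 13.4.2]{FJ}. Apply Hilbert's irreducibility theorem to the Galois closure over $k(U)$ of the extension of $L(U)$ with group $\Pi/\Phi$. We get $h\in U(k)$ such that the induced map $G_L\to\Pi/\Phi$ is onto, and then $G_L\to\Pi$ is onto too.

Every element of $\End^0_\kb(\cA_h)$ now commutes with an open subgroup of $\Pi$. By the Tate conjecture, the dimension of $\End^0_\kb(\cA_h)$ is at most that of the geometric generic endomorphism algebra. Since specialization is injective, it is bijective.
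\end{proof}

\subsection*{A twisted Godeaux--Serre surface}
Let $1\to C\to G\to\Gamma\to1$ be the central extension defined by $\gamma$. Choose lifts $g_\sigma\in G$ of the images of the elements $\sigma\in G_k$ in $\Gamma$, so that
\begin{equation}\label{eq:gamma}
\gamma(\sigma,\tau)=g_\sigma g_\tau g_{\sigma\tau}^{-1}
\end{equation}
represents $\gamma$. We recall a construction from \cite{Se1}.

\begin{lemma}
There is a smooth projective geometrically connected surface $Y/k$ with $H^1(Y,\cO_Y)=0$ on which $G$ acts freely.
\end{lemma}
\begin{proof}
Let $\PP^r$ be the projective space of the sum of three copies of the regular representation of $G$. The eigenspaces of an element $g\neq1$ have dimension at most $3|G|/2$, so the points with nontrivial stabilizer form a closed set of codimension at least $3$. Embed $\PP^r/G$ in a projective space by the invariant forms of a suitable degree. As $k$ is infinite, Bertini's theorem gives a linear section of codimension $r-2$, defined over $k$, which is a smooth surface and avoids the image of that set. Its preimage $Y\subset\PP^r$ is \'etale over it. So $Y$ is a smooth complete intersection surface, which is geometrically connected and has $H^1(Y,\cO_Y)=0$.
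\end{proof}

The group $\Gamma$ acts on $Y/C$. Let $Z/k$ be the twist of $Y/C$ by the homomorphism $G_k\to\Gamma$. There is an \'etale Galois covering $\pi\colon Y_L\to Z_L$ with group $C$, and the Galois action on $Z(\kb)$ is given by
\begin{equation}\label{eq:twist}
\acc\sigma{\bigl(\pi(y)\bigr)}=\pi\bigl(g_\sigma(\acc\sigma y)\bigr),\qquad y\in Y(\kb).
\end{equation}

Let $\cL$ be a high power of a very ample line bundle on $Z$. Its sections generate the $2$-jets at every point, and the smooth curves in $\PP=|\cL|$ have genus at least $2$. For a point $h$ of $\PP$ let $D_h\subset Z$ be the corresponding curve, and put $X_h=\pi^{-1}(D_h)$. This is an ample divisor on $Y$, so it is geometrically connected. Let $U\subset\PP$ be the open set where $D_h$ is smooth. The curves $X_h$ form a smooth family $\cX\to U_L$ with a free action of $C$.

\subsection*{Endomorphisms of the generic Jacobian}
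Let $\Omega$ be an algebraic closure of $L$. In this paragraph we extend scalars to $\Omega$. Let $K$ be the function field of $\PP$, let $X/K$ be the generic fibre of $\cX$, and let $J$ be its Jacobian. For hyperplane sections of a surface, with no group acting, the analogue of the next result is classical; see \cite{CG}.

\begin{proposition}\label{prop:generic}
The $\Q$-algebra $\End^0_{\bar K}(J)$ is generated by $C$.
\end{proposition}
\begin{proof}
We first show that every endomorphism of $J$ is defined over $K$. The curve $D_h$ has a singularity other than a node at $z$ if and only if its local equation has no constant or linear term and has a degenerate quadratic part. This condition has codimension $4$ in the space of $2$-jets at $z$. Since $z$ varies in a surface, the curves with such a singularity have codimension at least $2$ in $\PP$. As $X_h\to D_h$ is \'etale, $X$ has nodal reduction at every point of codimension one of $\PP$.

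At such a point $J$ has semistable reduction, so inertia acts unipotently on $V_\ell J$ \cite[Exp.\ IX]{SGA7}. It then acts on $\End^0_{\bar K}(J)$ both unipotently and through a finite group, hence trivially. The field of definition of the endomorphisms is thus unramified in codimension one over $\PP$. It equals $K$, by purity and because $\PP$ is simply connected.

Every endomorphism of $J$ is induced by a divisor on $X\times X$ defined over a finite Galois extension of $K$. Summing the conjugates of this divisor, we see that a positive multiple of the endomorphism is induced by a divisor defined over $K$. The latter extends to the smooth variety $T=\cX\times_U\cX$. We now find generators of $\Pic(T)$.

For $g\in C$, let $\Delta_g\subset T$ be the irreducible divisor of triples $(y,gy,h)$. Let $W\subset Y\times Y$ be the open set where $\pi(y)\ne\pi(y')$. The complement of the $\Delta_g$ in $T$ is an open subset of
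\[
P=\{(y,y',h)\in W\times\PP:\ \pi(y),\pi(y')\in D_h\}.
\]
Two distinct points impose independent conditions on $|\cL|$, so $P$ is a projective bundle over $W$. Hence $\Pic(P)$ is generated by $\Pic(W)$ and $\cO_\PP(1)$. The group $\Pic(W)$ is a quotient of $\Pic(Y\times Y)$, which equals $\Pic(Y)\times\Pic(Y)$ because $H^1(Y,\cO_Y)=0$ \cite[III, Exercise 12.6]{Ha}.

It follows that $\Pic(T)$ is generated by the $\Delta_g$ and by classes pulled back from $\PP$ and from the two copies of $Y$. On the generic fibre the pulled back classes induce the zero endomorphism of $J$, and $\Delta_g$ induces $g$.
\end{proof}

\subsection*{Construction of the $k$-variety}
We can now prove the results stated above.

\begin{proof}[Proof of Theorem \ref{thm:real}]
By Lemma \ref{lem:spec} and Proposition \ref{prop:generic} there is $h\in U(k)$ such that the geometric endomorphism algebra of the Jacobian $J_h$ of $X_h$ is a quotient of $\Q[C]$. Let $e\in\Q[C]$ be the idempotent with $e\Q[C]=\Q(\zeta_n)$, and put $B=eJ_h$ over $\kb$.

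The group $C$ acts freely on $X_h$, with a quotient of genus $d\geq2$. By the Lefschetz formula, $V_\ell J_h$ is the sum of two trivial representations and $2d-2$ regular representations of $C$. So $B\neq0$. Therefore $\End^0_\kb(B)=\Q(\zeta_n)$, and $B$ is simple.

The curve $D_h$ is defined over $k$. By \eqref{eq:twist}, $g_\sigma$ restricts to an isomorphism $\acc\sigma X_h\to X_h$. It commutes with $C$, because $C$ is central in $G$ and acts on $Y$ over $k$. So it induces an isogeny $\mu_\sigma\colon\acc\sigma B\to B$ compatible with all the endomorphisms of $B$. Each $g_\tau$ is an automorphism of $Y$ over $k$, so $\acc\sigma\mu_\tau$ is again induced by $g_\tau$. Now \eqref{eq:gamma} gives $c_B=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:criterion}, (b) implies (a), and it implies (c) under the stated hypothesis. Clearly (c) implies (a).

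Suppose that $H^2(G_k,\Q/\Z)$ contains an element $\alpha$ of order $n\geq2$. Then $k$ is not algebraic over a finite field, since such fields have cohomological dimension at most $1$. Multiplication by $n$ on $\Q/\Z$ shows that $\alpha$ comes from $H^2(G_k,C)$. Theorem \ref{thm:real} provides $B$ with $o(B)=\alpha$, and (a) fails by Theorem \ref{thm:criterion}.
\end{proof}

\subsection*{Finitely generated fields}
Corollary \ref{cor:fg} requires two more statements. The first is a standard residue computation.

\begin{lemma}\label{lem:fg}
Let $k$ be finitely generated, but neither finite nor global, and let $\ell$ be a prime different from its characteristic. There are characters $\chi_1,\chi_2\colon G_k\to\Z/\ell\Z$ such that $\chi_1\cup\chi_2$ has nonzero image in $H^2(G_k,\Q/\Z)$.
\end{lemma}
\begin{proof}
Write $k$ as a finite extension of $k_1(x)$, with $k_1$ infinite and finitely generated. Extend to $k$ a place of $k_1(x)/k_1$ with residue field $k_1(\zeta_\ell)$. We get a discrete valuation $v$ whose residue field $\gk$ is infinite, is finitely generated and contains $\zeta_\ell$. Let $\bar u\in\gk$ be a uniformizer for a discrete valuation of $\gk$ with residue characteristic different from $\ell$. That valuation is unramified in $\gk(\zeta_{\ell^\infty})$, so $\bar u$ is not an $\ell$-th power in this field.

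In the completion $k_v$, choose a uniformizer $\varpi$ and a unit $u$ lifting $\bar u$. The Kummer characters of $\varpi$ and $u$ are restrictions of characters $\chi_1,\chi_2$ of $G_k$. Indeed, $v$ splits completely in $k(\zeta_\ell)$. Take an element of this field which is close to $\varpi$ (respectively $u$) at one place above $v$ and close to $1$ at the others, and corestrict its Kummer character.

Over $k_v(\zeta_{\ell^\infty})$, the group $H^2(\,\cdot\,,\Q_\ell/\Z_\ell)$ is the $\ell$-primary part of the Brauer group. There $\chi_1\cup\chi_2$ becomes the symbol $(\varpi,u)$, whose residue $\bar u^{\pm1}$ is nontrivial.
\end{proof}

The second is the construction of Shimura and Mestre (see also \cite[\S1.3]{BL}), with control of the endomorphisms added.

\begin{proposition}\label{prop:surface}
Let $k$ be an infinite finitely generated field of characteristic not $2$, and let $\gamma\in H^2(G_k,\{\pm1\})$ be the class of a quaternion algebra. There is a two-dimensional abelian $k$-variety $B$ with endomorphism ring $\Z$ such that $[c_B]$ is the image of $\gamma$.
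\end{proposition}
\begin{proof}
Let $Q/k$ be the conic with class $\gamma$. For a reduced divisor $h$ in the linear system $|\omega_Q^{-3}|\simeq\PP^6$, let $X_h$ be the double covering of $Q_\kb$ branched along $h$. Over a quadratic extension splitting $Q$, and on a dense open subset of $\PP^6$, these curves form the family $y^2=f(x)$ with $f$ a monic sextic. The generic Jacobian of genus $2$ has endomorphism ring $\Z$ \cite{Mo}. By Lemma \ref{lem:spec}, so does the Jacobian $B$ of $X_h$ for some $h$ defined over $k$.

Choose isomorphisms $\acc\sigma X_h\to X_h$ over $Q_\kb$, locally constant in $\sigma$. They make $B$ a $k$-variety, and $c_B$ takes values in $\{\pm1\}$ because the hyperelliptic involution acts on $B$ as $-1$. They also give a semilinear action of $G_k$ on $\Lie(B)$, up to the cocycle $c_B$. The canonical map identifies the projective line of $\Lie(B)$ with $Q_\kb$, equivariantly for $G_k$. So $c_B$ and $\gamma$ have the same image in the Brauer group of $k$, into which $H^2(G_k,\{\pm1\})$ injects.
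\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fg}]
Finite and global fields have cyclic extensions of every degree, and they satisfy $H^2(G_k,\Q/\Z)=0$ \cite[\S6]{Se2}. So Theorem \ref{thm:main} and Proposition \ref{prop:easy} apply to them. For the other fields, (a) and hence (c) fail by Lemma \ref{lem:fg}. If $\ell=2$, the class in that lemma is the class of a quaternion algebra, and Proposition \ref{prop:surface} gives a surface with $o(B)\ne0$.
\end{proof}

\section{Varieties of $\GL_2$-type and building blocks}\label{sec:GL2}

For a simple abelian variety $B/\kb$ we keep the notation $\cB$, $F$, $t$, and put
\[
m(B)=\frac{2\dim B}{t[F:\Q]}.
\]
This is an integer, and it equals $1$ exactly when $B$ has CM. The building $k$-blocks are the simple $k$-varieties with $m(B)=2$.

\begin{proposition}\label{prop:type}
If $B$ is an isogeny factor of a variety of $\GL_m$-type over $k$, then $m(B)\leq m$. When $m(B)=m$, it is such a factor if and only if it is a $k$-variety with $o(B)=0$.
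\end{proposition}
\begin{proof}
Let $E\subseteq\End_k^0(A)$ be a field of degree $2\dim A/m$, and let $B^n$ be the $B$-isotypic part of $A_\kb$. Since $E$ embeds in $\M_n(\cB)$,
\[
\frac{2\dim A}{m}=[E:\Q]\leq nt[F:\Q]=\frac{2\dim B^n}{m(B)}\leq\frac{2\dim A}{m(B)}.
\]
So $m(B)\le m$. If equality holds, then $A_\kb\sim B^n$ and $E$ is a maximal subfield, so that $A$ is a weak Ribet--Pyle variety. Conversely, a weak Ribet--Pyle variety with simple factor $B$ is of $\GL_{m(B)}$-type. Now apply Proposition \ref{prop:easy} and Theorem \ref{thm:criterion}.
\end{proof}

If $k$ has cyclic extensions of every degree, the variety $A$ can be chosen with $\End^0_k(A)=E$, as in the definition of $\GL_2$-type used in \cite{Gu}. In all cases, the problem is reduced to finding the possible orders of $o(B)$.

\begin{theorem}\label{thm:order}
Let $m\geq1$.
\begin{enumerate}
\item If $B$ is a simple $k$-variety with $m(B)=m$, the order of $o(B)$ divides $m$ and is not divisible by the characteristic of $k$.
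\item If moreover $m>1$, and $k$ has positive characteristic or contains $\Qb$, this order is a proper divisor of $m$.
\item Every proper divisor $n>1$ of $m$ occurs as this order over some field containing $\Qb$. It also occurs over some field of characteristic $p$, for each prime $p\nmid n$.
\end{enumerate}
\end{theorem}

Together with Proposition \ref{prop:type}, this gives the following statement. Its case $m=2$, with the first assertion of that proposition, proves Theorem \ref{thm:GL2}(1).

\begin{corollary}\label{cor:GLm}
For $m>1$, consider the assertion that every simple $k$-variety with $m(B)=m$ is an isogeny factor of a variety of $\GL_m$-type over $k$. It holds for all $k\supseteq\Qb$ if and only if $m$ is prime. It holds for all $k$ of characteristic $p>0$ if and only if $m$ is prime or a power of $p$.
\end{corollary}

\subsection*{Upper bounds for the order}
We obtain these by taking determinants. For $\Lie(B)$ the idea appears in \cite{Ri2}.

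\begin{lemma}\label{lem:det}
Let $\ell$ be any prime, $K$ a finite extension of $\Q_\ell$, and $\iota\colon F\to K$ an embedding. Suppose that $\rho\colon G_k\to\GL_r(K)$ is a continuous map with
\begin{equation}\label{eq:rho}
\rho(\sigma)\rho(\tau)=\iota\bigl(c_B(\sigma,\tau)\bigr)\rho(\sigma\tau).
\end{equation}
Then the order of $r\,o(B)$ is a power of $\ell$.
\end{lemma}
\begin{proof}
Let $D$ be the quotient of $\Qb_\ell^*$ by the principal units. The map $\det\rho$ is locally constant with values in $D$, so $r\,o(B)$ dies in $H^2(G_k,D)$. The group $D$ is divisible, and its torsion subgroup is the group of roots of unity modulo its $\ell$-primary part. Hence the kernel of $H^2(G_k,\Fb^*)\to H^2(G_k,D)$ is $\ell$-primary.
\end{proof}

The next lemma is a known argument about basic isogeny classes (cf.\ \cite[Chapter 6]{RZ}). The action of $F\otimes\Q_p$ decomposes the $p$-divisible group of $B$, up to isogeny, into parts indexed by the primes $\gp\mid p$ of $F$.

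\begin{lemma}\label{lem:basic}
Let $k$ have characteristic $p>0$. If each $\gp$-part of the $p$-divisible group of $B$ has a single slope, then $m(B)=1$.
\end{lemma}
\begin{proof}
We may assume that $\cO_F$ acts on $B$. Spread $B$ out to an abelian scheme $\cA$ with $\cO_F$-action over a smooth connected variety $S$ over a finite field. After shrinking $S$, the slopes of each $\gp$-part are constant \cite[Theorem 2.3.1]{Ka1}.

Let $\phi_s$ be the Frobenius endomorphism of a closed fibre $\cA_s$. The algebra $F[\phi_s]$ is a product of fields. Let $j,j'\colon F[\phi_s]\to\Qb$ be homomorphisms which agree on $F$, and put $\xi=j(\phi_s)/j'(\phi_s)$. This is a unit away from $p$, and by Weil's theorem all its complex absolute values are $1$. Under any embedding of $\Qb$ in $\Qb_p$, the numbers $j(\phi_s)$ and $j'(\phi_s)$ are eigenvalues of Frobenius on the Dieudonn\'e module of the same $\gp$-part. So they have the same valuation. Thus $\xi$ is a root of unity, of degree at most $(2\dim B)^2$. It follows that $\phi_s^N\in F$ for some $N\geq 1$ independent of $s$.

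Let $\ell\ne p$, and let $\Pi$ be the image of $\pi_1(S)$ in $\GL(V_\ell B)$. By Chebotarev's theorem the $N$-th power of every element of $\Pi$ lies in $F\otimes\Q_\ell$. These powers contain an open subgroup of $\Pi$. By the Tate conjecture, $\cB\otimes\Q_\ell$ contains all the $F\otimes\Q_\ell$-linear endomorphisms of $V_\ell B$. This module is free of rank $m(B)t$, so $m(B)^2t^2\leq t^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}(1) and (2)]
In each case we choose a field $K$ of characteristic $0$ such that $\cB\otimes_\Q K\simeq\prod_\iota\M_t(K)$, where $\iota$ runs over the embeddings $F\to K$. We let $e_\iota$ be an idempotent of rank one in the factor of index $\iota$.

Let $\ell$ be a prime different from the characteristic, and take $K$ finite over $\Q_\ell$. The maps $\rho(\sigma)\colon x\mapsto\mu_\sigma(\acc\sigma x)$ on $V_\ell B$ commute with $\cB$. They preserve $e_\iota(V_\ell B\otimes K)$, which has dimension $m$, and they satisfy \eqref{eq:rho} there. Lemma \ref{lem:det}, applied to two different primes, gives $m\,o(B)=0$. In characteristic $p$ the group $H^2(G_k,\Q/\Z)$ has no $p$-torsion, because $G_k$ has $p$-cohomological dimension at most $1$. This proves (1).

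For (2) it is enough to find an integer $r$ with $0<r<m$ and $r\,o(B)=0$.

Suppose that $k\supseteq\Qb$, and take $K=\Qb$. The same formula defines $\sigma$-semilinear maps on $\Lie(B)$. They commute with $\cB\otimes\Qb$, because $G_k$ fixes $\Qb$. Put $r_\iota=\dim e_\iota\Lie(B)$. Taking determinants, we see that $r_\iota\, o(B)$ dies in $H^2(G_k,\kb^*)$. The map $H^2(G_k,\Fb^*)\to H^2(G_k,\kb^*)$ induced by an extension of $\iota$ is bijective, as both modules are divisible with the same torsion. So $r_\iota\, o(B)=0$.

Now embed in $\C$ a countable field of definition of $B$ and its endomorphisms containing $\Qb$. The space $e_\iota H_1(B,\C)$ has dimension $m$, so $0\leq r_\iota\leq m$. If every $r_\iota$ were $0$ or $m$, the two Hodge components of $H_1(B,\C)$ would be sums of eigenspaces of $F$. Every $F$-linear endomorphism of $H_1(B,\Q)$ would then lie in $\cB$, which forces $m=1$. So $0<r_\iota<m$ for some $\iota$.

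Suppose finally that $k$ has characteristic $p$. Let $\Omega$ be the perfect closure of $\kb$, on which $G_k$ acts. Let $N$ be the rational covariant Dieudonn\'e module of $B_\Omega$, over $P=W(\Omega)[1/p]$, with Frobenius $\phi$. By functoriality, $\sigma$ followed by $\mu_\sigma$ gives a $\Q_p$-linear map $\rho(\sigma)$ of $N$ commuting with $\phi$ and $\cB$. Take $K$ finite over $\Q_p$ and containing an element $p^\lambda$ for each slope $\lambda$ of $N$. Put
\[
V_\lambda=\{x\in N\otimes_{\Q_p}K:\ \phi x=p^\lambda x\}.
\]
The operator $p^{-\lambda}\phi$ has slope zero precisely on the slope $\lambda$ part of $N\otimes K$. By the Dieudonn\'e--Manin theorem that part is $P\otimes_{\Q_p}V_\lambda$. Since $N$ is free of rank $mt$ over $F\otimes_\Q P$, we get
\[
\sum_\lambda\dim_K e_\iota V_\lambda=m .
\]
Moreover $e_\iota V_\lambda\neq0$ exactly when $\lambda$ is a slope of the $\gp$-part, where $\gp$ is the prime induced by $\iota$.

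The maps $\rho(\sigma)$ are $K$-linear on $e_\iota V_\lambda$ and satisfy \eqref{eq:rho}. They are continuous in $\sigma$, because $B$ has a model over a finite extension of $k$ and $G_k$ acts continuously on $W(\Omega)$. By Lemma \ref{lem:det} and the absence of $p$-torsion, $\dim_K e_\iota V_\lambda$ kills $o(B)$. As $m>1$, Lemma \ref{lem:basic} shows that one of these dimensions lies strictly between $0$ and $m$.
\end{proof}

\subsection*{Optimality of the bounds}
We deform an ordinary abelian variety on which a Heisenberg group acts. We use the Serre--Tate theorem in the following form \cite[Theorem 2.1]{Ka2}. Let $A_0/\overline\F_q$ be ordinary, with a polarization of degree prime to $q$, Rosati involution $\dagger$ and \'etale Tate module $T=T_qA_0$. Its polarized deformations correspond to the symmetric pairings $\langle\ ,\ \rangle\colon T\times T\to\widehat{\mathbb G}_m$. An endomorphism $\varphi$ lifts if and only if $\langle\varphi x,y\rangle=\langle x,\varphi^\dagger y\rangle$ for all $x,y$.

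\begin{proof}[Proof of Theorem \ref{thm:order}(3)]
Let $q\nmid n$ be a prime, with $q=p$ if the desired characteristic is $p>0$. Choose an ordinary elliptic curve $B_0/\overline\F_q$ whose endomorphism ring is the ring of integers of a quadratic field $K\not\subset\Q(\zeta_n)$. Put $R=\Z[\zeta_n]$, $\cO=\cO_K\otimes R$ and $F=K(\zeta_n)$.

Let $A_0=B_0\otimes_\Z R^m$, polarized by the form $\sum\operatorname{Tr}(x_i\bar y_i)$, whose discriminant is prime to $q$. Let $\cO_K$ act naturally on the first $n$ copies of $B_0\otimes R$, and through complex conjugation on the others. Then $\cO$ acts on $A_0$, and $\dagger$ is complex conjugation on $\cO$.

Let $\widetilde H\subset\GL_n(R)$ be generated by a cyclic permutation matrix and by $\operatorname{diag}(1,\zeta_n,\dots,\zeta_n^{n-1})$. It is a central extension of $H=(\Z/n\Z)^2$ by $\langle\zeta_n\rangle$, and the commutator of the two generators has order $n$. It acts diagonally on $R^m=(R^n)^{m/n}$. So it acts on $A_0$, preserving the polarization and commuting with $\cO$.

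The prime $q$ splits in $K$, which gives a decomposition $T=T_1\oplus T_2$ into free $R\otimes\Z_q$-modules of ranks $n$ and $m-n$. A symmetric pairing for which $\cO$ lifts is trivial on each $T_i\times T_i$. It amounts to a homomorphism to $\widehat{\mathbb G}_m$ from the free $\Z_q$-module
\[
\Xi=T_1\otimes_{R\otimes\Z_q}\overline T_2,
\]
where the bar conjugates the action of $R$. So the deformations of $A_0$ with its polarization and $\cO$-action form a formal torus with character group $\Xi$. Its coordinate ring is $W[[z_1,\dots,z_d]]$, with $W=W(\overline\F_q)$, and it carries a universal abelian scheme.

The group $\widetilde H$ acts on this abelian scheme. Its action on the base factors through $H$ and is faithful on $H$, because this is so on $\Xi$. As $q\nmid n$, we may choose the $z_i$ to be eigenvectors for $H$. Let $\Omega$ be $\overline\F_q$ or an algebraic closure of $W[1/q]$, according to the desired characteristic. Let $L$ be the fraction field of $\Omega[[z_1,\dots,z_d]]$, let $k=L^H$, and let $B$ be the fibre of the universal scheme over $\kb\supset L$.

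We claim that $\End^0_\kb(B)=F$. Specialization of endomorphisms is injective, so it suffices to treat $\Omega=\overline\F_q$. An endomorphism $\varphi$ of $B$ extends over the normalization of $\Omega[[z_1,\dots,z_d]]$ in a finite extension \cite[I.2.7]{FC}. This ring is complete and local, and $\Xi$ injects into its units. Hence $\langle\varphi x,y\rangle=\langle x,\varphi^\dagger y\rangle$ holds for the universal pairing $T\times T\to\Xi$.

Over $\Qb_q$, decompose $T$ into the eigenspaces $T_\iota$ of $F$. Each has dimension $n$ or $m-n$, hence at least $2$. For nonzero linear forms $\xi$ on $T_\iota$ and $\eta$ on $T_{\bar\iota}$, the pairing $\xi(x)\eta(y)+\eta(x)\xi(y)$ factors through $\Xi\otimes\Qb_q$. Applying the above identity to it, with $\xi(y)=0$ and $\eta(y)=1$, we find that $\xi\circ\varphi$ lies in the span of $\xi$ and $\eta$. Varying $\eta$ shows that $\xi\circ\varphi$ is a multiple of $\xi$. So $\varphi$ is scalar on each $T_\iota$. The universal pairing is nondegenerate, so these scalars also determine the action of $\varphi^\dagger$ on $T$. Since $\varphi\mapsto(\varphi|_T,\varphi^\dagger|_T)$ is injective on $\End(A_0)\otimes\Z_q$, we get $\dim_\Q\End_\kb^0(B)\leq[F:\Q]$. This proves the claim, and it follows that $m(B)=m$.

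The action of $\widetilde H$ makes $B$ a $k$-variety, whose cocycle is inflated from the cocycle of the extension $\widetilde H$ of $H=\Gal(L/k)$. In particular $n\,o(B)=0$. Embed $\kb$ over $L$ in the algebraically closed field of Hahn series over $\Omega$ with exponents in the lexicographically ordered group $\Q^d$. Each element of $H$ acts by $z^u\mapsto\epsilon(u)z^u$ for a character $\epsilon\colon\Z^d\to\Omega^*$. Extending $\epsilon$ to $\Q^d$ gives an automorphism of the Hahn field, and any two such automorphisms commute. So the generators of $H$ lift to commuting elements of $G_k$. By Lemma \ref{lem:comm}, $o(B)$ has order exactly $n$.
\end{proof}

\subsection*{Elliptic $k$-curves in characteristic zero}
It remains to show that the hypothesis on $k$ in Theorem \ref{thm:GL2}(1) cannot be dropped. For $j\ne0,1728$, let $B_j$ be the elliptic curve
\[
y^2+xy=x^3-\frac{36x+1}{j-1728},
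\]
which has invariant $j$.

\begin{proof}[Proof of Theorem \ref{thm:GL2}(2)]
Choose a discrete valuation of $k$, trivial on $\Q$, with finitely generated residue field $\gk$ and uniformizer $\varpi\in k$. Embed $\kb$ in the field of Puiseux series in $\varpi$ over $\bar\gk$, in such a way that $k\subset\gk((\varpi))$. Let $q>3$ be a prime congruent to $3$ modulo $4$ and unramified in the number field $\gk\cap\Qb$. Then $\sqrt{-q}\notin\gk(\zeta_{2^\infty})$.

Choose $\tau\in G_\gk$ which fixes all roots of unity of $2$-power order and moves $\sqrt{-q}$, and let it act on the coefficients of Puiseux series. Let $\sigma$ act by $\varpi^u\mapsto\epsilon(u)\varpi^u$, where $\epsilon$ is a character of $\Q/\Z$ with values of $2$-power order and $\epsilon(1/2)=-1$. Then $\sigma$ and $\tau$ define commuting elements of $G_k$.

The Hilbert class field of $\Q(\sqrt{-q})$ is generalized dihedral over $\Q$, so $\tau$ acts on it as an involution. The class number is odd. Hence $\tau$ fixes the invariant $j_0$ of some elliptic curve with CM by the maximal order. The only endomorphisms of $B_{j_0}$ of degree $q$ are $\pm\sqrt{-q}$, and $\tau$ interchanges them. Their kernel defines a point $P_0$ of $X_0(q)$ which is rational over $\Q(j_0)$ and fixed by the Atkin--Lehner involution $w$.

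Choose a function $z$ on $X_0(q)$, defined over $\Q(j_0)$, which is a uniformizer at $P_0$ and satisfies $z\circ w=-z$. There is a unique point $P$ over $\bar\gk[[\varpi^{1/2}]]$ which reduces to $P_0$ and has $z(P)=\varpi^{1/2}$. It is algebraic over $k$, and by uniqueness $\acc\tau P=P$ and $\acc\sigma P=wP$. Put
\[
j=j(P),\qquad j'=j(wP),\qquad k'=k(j+j',\,jj').
\]
Then $\sigma,\tau\in G_{k'}$. The curve $B=B_j$ has no CM, since $j$ is transcendental. It is a $k'$-curve, since there is an isogeny $\mu\colon B_{j'}\to B_j$ of degree $q$.

We have $\acc\tau\mu=\pm\mu$. Both curves reduce to $B_{j_0}$, and $\mu$ reduces to $\pm\sqrt{-q}$, so the sign is $-1$. Taking $\mu_\tau=1$ and $\mu_\sigma=\mu_{\sigma\tau}=\mu$, we obtain
\[
c_B(\sigma,\tau)=1,\qquad c_B(\tau,\sigma)=-1 .
\]
So $o(B)\ne0$ by Lemma \ref{lem:comm}, and Proposition \ref{prop:type} proves the first assertion.

If $k=\Q(x)$, take $\varpi=x$ and $q=7$. The curve $X_0(7)$ has a coordinate $h$ with $h\circ w=49/h$ and
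\[
j=\frac{(h^2+13h+49)(h^2+5h+1)^3}{h}.
\]
The point $P_0$ is $h=-7$, and we can take $z=(h+7)/(h-7)$. Then $P$ is given by $h=7(\sqrt x+1)/(\sqrt x-1)$. Thus $j$ and $j'$ are conjugate elements of $k(\sqrt x)$, and $k'=k$.
\end{proof}

\end{document}
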